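\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\de}{\partial}
\newcommand{\Nb}{\mathcal{N}}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSL}{PSL}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem*{note}{Note}

\begin{document}

\title{Controlled Mather--Thurston Theorems without Stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freedman showed that a bundle over a $3$-manifold becomes topologically flat after a semi-$s$-cobordism of the base. In higher dimensions he first had to multiply the base by an uncontrolled number of spheres. He conjectured that the spheres are unnecessary, and that the holonomy of a generating set can be kept near the isometry group of the fiber. For closed fibers we prove both conjectures over bases of every dimension $p\geq 3$ except $4$, the second under a necessary condition on the monodromy. The holonomy can even be made $C^1$.

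In dimension $4$ the same holds after connected sum with copies of $S^2\times S^2$, or after multiplying by one circle. We also settle Freedman's test case without stabilization: the Hopf bundle $S^7\to S^4$ becomes flat, with bilipschitz holonomy, over a homology $4$-sphere. The general unstabilized problem in dimension $4$ remains open.
\end{abstract}

\maketitle

\section{Introduction}

An oriented circle bundle over a closed surface of genus $g\geq1$ has a topologically flat connection exactly when its Euler number is at most $2g-2$ in absolute value \cite{Mil58,Woo71}. So every circle bundle can be flattened by adding handles to its base. The Mather--Thurston theorem is a version of this for all fibers and all dimensions.

Let $X$ be a connected smooth manifold of dimension $q\geq1$, without boundary. Let $G$ be one of the groups $\Homeo_c(X)$, $\Lip_c(X)$, $\Diff^1_c(X)$ of compactly supported homeomorphisms, bilipschitz homeomorphisms, or $C^1$ diffeomorphisms. Write $G_0$ for its identity component and $G^\delta$ for $G$ made discrete. A \emph{flat connection} on a $G$-bundle is a lift of its classifying map to $BG^\delta$. We take three classical facts as given.
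\begin{itemize}
\item[(MT)] The map $BG^\delta\to BG$ is acyclic, that is, its homotopy fiber has the homology of a point. See \cite{Thu74a,McD80}, and \cite{Tsu85,Tsu89} for the Lipschitz and $C^1$ classes.
\item[(S)] The group $G_0$ is simple. For any cover of $X$ by open balls, it is generated by the identity components of the subgroups supported in those balls \cite{Eps70,EK71,Mat75,AF01}.
\item[(A)] The groups $\Homeo_c(\R^q)$ and $\Lip_c(\R^q)$ are connected, they are acyclic as discrete groups, and each of their elements is a commutator. Mather's proof of acyclicity \cite{Mat71} can be run with similarities, so it covers both groups.
\end{itemize}
About the topology of $\Lip_c$ we otherwise need only that the inclusions $\Diff_c^1\to\Lip_c\to\Homeo_c$ are continuous.

By (MT), every bundle is cobordant to a flat one. Freedman \cite{Fre20} asked how mild the cobordism can be. All base manifolds and cobordisms below are smooth, compact and oriented.

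\begin{defin}
A \emph{semi-$s$-cobordism} (ssc) from $V$ to $V^*$ is a cobordism $(W;V,V^*)$, a product along $\de V=\de V^*$, such that $V\hookrightarrow W$ is a simple homotopy equivalence.
\end{defin}

In that case $V^*$ has the same $\Z[\pi_1V]$-homology as $V$, and $\pi_1V^*\to\pi_1V$ is onto with perfect kernel. A composite of ssc's is an ssc.

Freedman flattened bundles by an ssc when $\dim V=3$. For $\dim V\geq4$ he used Meigniez's proof of (MT) \cite{Mei21} to do so over $V\times S^{i_1}\times\dots\times S^{i_J}$, with no bound on $J$ \cite[Theorems 2 and 3]{Fre20}. His Conjecture 1 is that $J=0$ suffices, and his Conjecture 2 adds control of the holonomy. He also asked whether class $C^1$ can be reached, and whether the instanton bundle over $S^4$ becomes flat over some homology sphere. This paper addresses all four questions.

We use (MT) as a black box. It says that $BG$ is a plus construction on $BG^\delta$. If $G_0$ has a nontrivial finitely generated perfect subgroup, this plus construction is obtained by coning off a finite acyclic $2$-complex. Flattening then becomes the problem of extending a map to that complex, which is a problem in homology surgery \cite{CS74}.

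The closest earlier work on this step is by Hausmann and Vogel \cite{HV78}. They lifted maps through plus constructions with locally perfect kernel, up to ssc, in dimensions at least $5$. In that range Theorem \ref{thm:lift} below should be credited to them. We give a direct proof, which also covers dimension $3$ and, stably, dimension $4$. The main new ingredients are of a different kind. One is a construction of finitely generated perfect groups of $C^1$ diffeomorphisms of an arbitrary closed manifold. The other is an explicit flat $S^3$-bundle of Euler number one over a homology $4$-sphere, where surgery theory is not available.

\section{Theorems and Questions}

\begin{defin}
A \emph{problem} over $V$ is a $G$-bundle over $V$ with a flat connection over $\de V$. A \emph{solution} is an ssc $(W;V,V^*)$, an extension of the bundle over $W$, and a flat connection over $V^*$ that agrees with the given one over $\de V$.
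\end{defin}

\begin{thm}\label{thm:main}
Let $G$ be $\Homeo_c(X)$ or $\Lip_c(X)$, or let $X$ be closed and $G=\Diff^1(X)$. Let $V$ be connected of dimension $p$.
\begin{itemize}
\item[(a)] If $p=3$ or $p\geq5$, every problem over $V$ has a solution.
\item[(b)] If $p=4$, every problem has a solution after it is pulled back to $V\#k(S^2\times S^2)$, for some $k$.
\end{itemize}
\end{thm}

By (a), a $4$-dimensional problem also has a solution after multiplication by any single sphere $S^i$, $i\geq1$. So Freedman's $J$ can be taken to be $1$ for $p=4$, and $0$ otherwise.

\begin{note}
Part (a) fails for $p=2$ by the Milnor--Wood inequality. In class $C^2$, Bott's vanishing theorem obstructs even ordinary cobordisms to flat bundles.

In class $C^1$ the fiber must be closed. Suppose that $X$ is not compact. Thurston's stability theorem \cite{Thu74b}, applied at a frontier point of the support, shows that every finitely generated perfect subgroup of $\Diff^1_c(X)$ is trivial. Take $V=S^{p-2}\times D^2$ with $p\geq4$, and a problem with nontrivial holonomy in $G_0$ around $\de D^2$. It has no solution, since $\pi_1V^*$ would be perfect.
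\end{note}

Below, $\Nb$ is a neighborhood of the identity of $G$. For $\Homeo_c$ and $\Lip_c$ this means the set of maps that move all points less than some $\epsilon>0$. For $\Diff^1$ it means a $C^1$-neighborhood. The \emph{monodromy group} of a bundle is the image of $\pi_1V\to\pi_0G$.

\begin{thm}\label{thm:small}
In Theorem \ref{thm:main}, fix $\Nb$ and a finite set $T\subset G$ whose image in $\pi_0G$ generates the monodromy group. The solution can be chosen so that its holonomy $\rho$ satisfies $\rho(S)\subset T\cup\Nb$ for some finite generating set $S$ of $\pi_1V^*$.
\end{thm}

Let $X$ be closed, with isometry group $I(X)\subset\Homeo(X)$. If every class in the monodromy group contains an isometry, we may take $T\subset I(X)$. This proves \cite[Conjecture 2]{Fre20} for such bundles when $p\neq4$, with no assumption on the boundary holonomy. The condition on the monodromy is necessary, because $I(X)G_0$ is a neighborhood of $I(X)$ and an ssc does not change the monodromy group. It is automatic when the structure group is $G_0$.

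\begin{thm}\label{thm:inst}
Let $\xi$ be an oriented $S^3$-bundle over $S^4$, for example the Hopf bundle, and fix $\Nb$. There are a smooth homology $4$-sphere $H$ and a homomorphism $\rho:\pi_1H\to\Lip(S^3)_0$ such that:
\begin{itemize}
\item[(a)] the flat bundle defined by $\rho$ is topologically isomorphic to the pullback of $\xi$ under a degree one map $H\to S^4$;
\item[(b)] $\rho(S)\subset\Nb$ for some finite generating set $S$ of $\pi_1H$.
\end{itemize}
\end{thm}

This answers the question in the Example of \cite[\S2]{Fre20}. Every smooth homology $4$-sphere bounds a contractible manifold \cite{Ker69}, and every principal $\SU(2)$-bundle over a closed connected $4$-manifold $V$ is pulled back from $S^4$. So all such bundles become topologically flat after an ssc from $V$ to some $V\#H$.

Theorem \ref{thm:main} rests on the following statement, which applies to any $c$-principle given by an acyclic map.

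\begin{thm}\label{thm:lift}
Let $Y\to Y^+$ be an acyclic map of connected CW complexes. Suppose that its kernel on $\pi_1$ is generated by finitely generated perfect subgroups. Let $V^p\to Y^+$ be a map, with $V$ connected, together with a lift to $Y$ over $\de V$. If $p=3$ or $p\geq5$, the map extends over an ssc $(W;V,V^*)$ in such a way that the lift extends over $V^*$. If $p=4$, the same holds for $V\#k(S^2\times S^2)$, for some $k$.
\end{thm}

We have not been able to decide the remaining case of Freedman's conjectures.

\begin{question}
Does Theorem \ref{thm:main}(b) always hold with $k=0$?
\end{question}

\begin{note}
A positive answer would need models of a new kind. For $p\geq5$ our proof replaces a piece $N$ of $V$ by a manifold $N^*$ whose fundamental group is the product of $\pi_1N$ and a perfect group. Now let $N=F_g\times D^2$, where $F_g$ is a closed surface of genus $g\geq2$, and let the holonomy around $\de D^2$ have infinite order. For any solution $N^*$, the induced cover of $\de N^*$ is $L^2$-acyclic. Duality gives $2-2g=b_2^{(2)}(N^*)-2b_1^{(2)}(N^*)$, so $b_1^{(2)}(\pi_1N^*)\geq g-1$. Hence $\pi_1N^*$ is not a product of infinite groups \cite{Luc02}.
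\end{note}

\section{Dynamics}

\begin{prop}\label{prop:perfect}
Let $G$ be as in Theorem \ref{thm:main}. Every finite subset of $G_0$ lies in a perfect subgroup of $G_0$ that is generated by finitely many elements of $\Nb$.
\end{prop}

\begin{proof}[Proof for $\Homeo_c$ and $\Lip_c$]
We use the same example as \cite{Thu74b,Fre20}. The fundamental group of the Brieskorn sphere $\Sigma(2,3,7)$ is a perfect subgroup of $\widetilde{\PSL}_2(\R)$. So it acts on $\R$ by diffeomorphisms commuting with the integer translations. Identify $\R$ with $(1,2)$ by a diffeomorphism that is exponential near both ends, and let the group act on the radial coordinate of $\R^q$. This gives a nontrivial finitely generated perfect subgroup of $\Lip_c(\R^q)$.

By (S), copies of this group supported in balls of diameter less than $\epsilon$ generate $G_0$. A finite subset of $G_0$ lies in the group generated by finitely many copies.
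\end{proof}

In class $C^1$ no such group can be supported in a ball. Instead we store infinitely many small diffeomorphisms inside a single one, a device used for other purposes in \cite{Mat71,CF06}. Their sizes are given by the next lemma. Let $\Phi$ be the free group on $t_1,\dots,t_4$, and let $\delta:\Phi\to\R$ be the indicator function of the identity.

\begin{lemma}\label{lem:tree}
There is a function $c:\Phi\to\R$ with $|c(w)|\leq2^{-|w|/2}$ such that, for all $w$,
\[
c(w)=c(t_1^{-1}w)+c(t_2^{-1}w),\qquad c(w)+\delta(w)=c(t_3^{-1}w)+c(t_4^{-1}w).
\]
\end{lemma}

\begin{proof}
Consider the Cayley tree with edges from $w$ to $t_i^{-1}w$. Each equation involves the three vertices of a path of length two, and these paths partition the edges. Put $c(1)=0$ and work outward. When a path is reached, $c$ is known only at its vertex nearest to $1$. Give the other two vertices values of equal absolute value that satisfy its equation. This absolute value is half that at the known vertex, except in the one inhomogeneous equation, where it is $1/2$. At least $|w|/2$ paths are crossed on the way to $w$.
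\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:perfect} for $\Diff^1$]
Each point of $X$ is interior to a closed ball $B$ for which there are $t_1,\dots,t_4\in G_0$ with two properties:
\begin{itemize}
\item[(i)] the balls $w(B)$, $w\in\Phi$, are disjoint;
\item[(ii)] if $f$ is supported in $B$ and tends to the identity in $C^1$, then so does $wfw^{-1}$, uniformly in $w$.
\end{itemize}
For $q\geq2$, work in a chart. Take $B$ round, and choose eight round balls $D_s$, indexed by the letters $s=t_i^{\pm1}$, disjoint from $B$ and from each other. By the disc theorem we can choose the $t_i$ so that each letter $s$ maps $B$, and each $D_{s'}$ with $s'\neq s^{-1}$, into $D_s$ by homotheties. Then (i) follows by ping-pong, and (ii) holds because each $w$ acts on $B$ by a homothety. For $X=S^1$, take a Fuchsian Schottky group and an interval $B$ inside a fundamental domain. Then $\log w'$ is Lipschitz on $B$, uniformly in $w$, which gives (ii).

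Let $f^\tau$ be a flow, that is, a continuous one-parameter subgroup of $\Diff^1_c(\operatorname{int}B)$, and put $f=f^1$. Define
\[
E=\prod_{w\in\Phi}w\,f^{c(w)}\,w^{-1}.
\]
The factors have disjoint supports and tend to the identity in $C^1$, as do their inverses. So $E$ is a $C^1$ diffeomorphism. If the flow is slowed down, $E$ moves continuously to the identity. Thus $E\in G_0$, and $f,E\in\Nb$ for a slow enough flow. Lemma \ref{lem:tree} gives
\begin{equation}\label{eq:rel}
E=(t_1Et_1^{-1})(t_2Et_2^{-1}),\qquad fE=(t_3Et_3^{-1})(t_4Et_4^{-1}).
\end{equation}

Cover $X$ by the interiors of finitely many such balls, each with its own $t_1,\dots,t_4$. The time-one maps of flows in $\operatorname{int}B$ generate a nontrivial normal subgroup of $\Diff^1_c(\operatorname{int}B)_0$. By (S), such maps for the balls of the cover generate $G_0$. Write the given finite set, and all the elements $t_i$, as words in finitely many of them. Slow each of these flows by a large integer factor. Let $Q$ be generated by the resulting elements $f$ and $E$, which now lie in $\Nb$.

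The group $Q$ contains the given set and all the $t_i$. In $H_1(Q)$ the relations \eqref{eq:rel} read $E=2E$ and $f+E=2E$. So $Q$ is perfect.
\end{proof}

\section{The Local Models}

\subsection*{Models carrying a perfect group}
Let $Q$ be a perfect group with generators $x_1,\dots,x_n$. Any element of $Q$ can serve as $x_1$. For each $a$, choose a relation $r_a=x_aw_a$ of $Q$ in which $w_a$ is a product of commutators. Let $A(Q)$ be the $2$-complex of the presentation $\langle x_a\mid r_a\rangle$. It is acyclic, and its fundamental group maps onto $Q$. The Fox derivatives $d_{ab}=\de r_a/\de x_b\in\Z[\pi_1A(Q)]$ have augmentation $\delta_{ab}$ and satisfy
\begin{equation}\label{eq:fox}
\sum_b d_{ab}(x_b-1)=0.
\end{equation}

The next lemma plays the role of the models in \cite[\S4]{Fre20}. The link in its proof is of the kind used by Lickorish \cite{Lic03}.

\begin{lemma}\label{lem:model}
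\begin{itemize}
\item[(a)] There are an ssc from $D^2\times S^1$ to a homology solid torus $C$ and a map $C\to A(Q)$ whose restriction to $\de D^2\times S^1$ is the projection to $\de D^2$ followed by the loop $x_1$.
\item[(b)] For each $p\geq3$ there are a homology $p$-sphere $\Sigma$ bounding a contractible manifold and a map $\Sigma\to A(Q)$ that is onto on $\pi_1$.
\end{itemize}
\end{lemma}

\begin{proof}
We first find disjoint $n$-component unlinks $\alpha,\beta\subset S^3$ such that $\alpha_a$ reads $r_a$ in the meridians of $\beta$, while $\beta_a$ is homotopic in $S^3-\alpha$ to a meridian of $\alpha_a$. Start with $n$ split Hopf links. For each commutator $[u,v]$ in $w_a$, band-sum $\alpha_a$ with the boundary of a small standard punctured torus. Then push fingers of its two bands across $\beta$ until their cores read $u$ and $v$. This does not change the isotopy class of $\alpha$ or that of $\beta$. A loop around one band is null-homotopic in $S^3-\alpha$, so the homotopy classes of the $\beta_a$ there are also unchanged.

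Let $\Sigma$ be the result of $0$-surgery on $\alpha\cup\beta$. Reading $\beta$ as $1$-handles and $\alpha$ as $2$-handles, we see that $\Sigma$ bounds a manifold homotopy equivalent to $A(Q)$. This gives a map $\Sigma\to A(Q)$ that is onto on $\pi_1$. With the roles exchanged, $\Sigma$ bounds a manifold $B$ with presentation $\langle y_1,\dots,y_n\mid y_1,\dots,y_n\rangle$, which is contractible. This proves (b) for $p=3$.

Let $\Delta\subset B$ be the cocore of the $2$-handle $\beta_1$, so that $\de\Delta$ maps to $x_1$. The exterior of $\Delta$ has presentation $\langle y_1,\dots,y_n\mid y_2,\dots,y_n\rangle$. So the inclusion of $\Delta\times S^1$ into it is a homotopy equivalence, which is simple because $\operatorname{Wh}(\Z)=0$. The rest of its boundary is the exterior $C$ of $\de\Delta$ in $\Sigma$. This proves (a).

For (b) with $p\geq4$, embed a $2$-complex homotopy equivalent to $A(Q)$ in $S^{p+1}$, and let $\Sigma$ be the boundary of a regular neighborhood. The complement is simply connected by general position and acyclic by Alexander duality.
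\end{proof}

\begin{lemma}\label{lem:three}
Let $A$ be a connected complex in which every element of $\pi_1A$ lies in a finitely generated perfect subgroup. Let $N$ be a connected $3$-manifold. Suppose that $f:\de N\to A$ extends over some $3$-manifold $N'$ with $\de N'=\de N$. Then $f$ extends over $N^*$ for some ssc from $N$ to $N^*$.
\end{lemma}

\begin{proof}
We may assume that $N'$ is connected. By the Lickorish--Wallace theorem, $N'$ is obtained from $N$ by integral surgery on a link in the interior. So $f$ extends over the exterior of that link. Identify a neighborhood of each component with $D^2\times S^1$, where $S^1$ is the surgery longitude. This longitude bounds a disc in $N'$. Hence the map on $\de D^2\times S^1$ is homotopic to the projection to $\de D^2$ followed by some loop $\gamma$ in $A$. Choose a finitely generated perfect group $Q\subset\pi_1A$ with $x_1=\gamma$, and attach the ssc of Lemma \ref{lem:model}(a) to $N\times I$ along this solid torus.
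\end{proof}

\subsection*{The instanton model}
We now build a flat $S^3$-bundle over the product of a genus two surface and a pair of pants. Three-holed $3$-spheres also govern the computation of $H^4_b(\Homeo_0(S^3))$ by Monod and Nariman \cite{MN23}. Loops of homeomorphisms of Seifert manifolds were realized over a surface of genus three by Mann \cite{Man20}. For us it is essential that the genus be two.

Let $P$ be a hyperbolic pair of pants with geodesic boundary, and let $\Theta=\pi_1P$. Embed $\mathbb H^2$ in $\mathbb H^4$, so that $\PSL_2(\R)\times\SO(2)$ acts on $S^3=\de\mathbb H^4$. The second factor consists of the rotations $R_\theta$ about the circle $\de\mathbb H^2$. The three seams of $P$ determine disjoint round spheres $S_1,S_2,S_3\subset S^3$. They are invariant under the rotations and bound disjoint closed balls $B_i$. Let $U=S^3-\bigcup B_i$, and let $\sigma_i$ be the reflection in $S_i$. Then $\Theta$ is the even subgroup of $\langle\sigma_1,\sigma_2,\sigma_3\rangle$, and the boundary curves of $P$ are
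\[
\varphi_1=\sigma_2\sigma_3,\qquad\varphi_2=\sigma_3\sigma_1,\qquad\varphi_3=\sigma_1\sigma_2.
\]
Each $\varphi_i$ is conjugate to a dilation.

For a connected open set $O\subset S^3$, put $L(O)=\Lip_c(O)_0$ and let $\tilde L(O)$ be its universal cover. By (MT), $\tilde L(O)$ is perfect and $H_2(L(O)^\delta)=\pi_1L(O)$. For $k\in L(U)$ define the periodic extension
\[
j(k)=\prod_{\theta\in\Theta}\theta k\theta^{-1}.
\]
It is bilipschitz, because the maps $\theta$ have uniformly bounded distortion on the support of $k$. It commutes with $\Theta$ and fixes the limit set pointwise.

Choose disjoint equivariant collars $O_i\cong S^2\times(0,1)$ of the three ends of $U$. Choose a smooth null-homotopy $\nu(s,t)$ of the loop $t\mapsto R_{4\pi t}$ in $\SO(3)$, trivial for $s$ near $0$ and equal to that loop for $s$ near $1$. Define a loop $\ell$ of compactly supported diffeomorphisms of $U$ by letting $\ell_t$ be $R_{4\pi t}$ outside the collars and $\nu(s,t)$ on each $S^2\times\{s\}$. We regard $\ell$ both as a central element of $\tilde L(U)$ and as a class in $H_2(L(U)^\delta)$.

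\begin{lemma}\label{lem:genus}
The element $\ell$ is a product of two commutators in $\tilde L(U)$.
\end{lemma}

\begin{proof}
We adapt the displacement argument of \cite{BIP08}. Let $\kappa\subset U$ be the arc of the rotation axis that joins $S_2$ to $S_3$. Choose an invariant function $\chi$, compactly supported in $U$ and equal to $1$ near $U-\bigcup O_i$. Split it into invariant functions $\chi_0+\chi_1$, with $\chi_0$ supported in a ball and $\chi_1$ supported off $\kappa$. Outside the collars, $\ell_t$ is the product of the rotations through the angles $4\pi t\chi_1$ and $4\pi t\chi_0$. Since $\ell$ is central, we can move the correction in $O_1$ to the front and write
\[
\ell=y\,z\,b,\qquad y\in\tilde L(U-\kappa),\quad z\in\tilde L(\text{ball}),\quad b\in\tilde L(O_2)\times\tilde L(O_3).
\]
By (A), $z$ is a commutator of elements supported in a compact set $C_z$. Write $y=y_1\cdots y_n$ and $b=b_1\cdots b_n$ as products of commutators, whose entries are supported in compact sets $C_y\subset U-\kappa$ and $C_b\subset O_2\cup O_3$.

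The manifold $U$ is the interior of a cobordism from $S_2\sqcup S_3$ to $S_1$ with a single $1$-handle, whose core is $\kappa$. Under a complete gradient-like flow, $C_y$ tends to $S_1$ in forward time and $C_b$ tends to $S_2\cup S_3$ in backward time. Take the time-$\tau$ map for large $\tau$, with the flow cut off far out in the ends. This gives $g\in\tilde L(U)$ such that the sets $g^i(C_y)$ and $g^{-i}(C_b)$, $1\leq i\leq n$, are disjoint from each other and from $C_y\cup C_z\cup C_b$.

Write $x\sim x'$ if $xg$ and $x'g$ are conjugate. Then
\[
uv\sim v\,(gug^{-1}),\qquad uv\sim(g^{-1}vg)\,u.
\]
Apply the first move to the factor $y_1$ of $yzb$. Its conjugate commutes with all the other factors, so we can bring it back to the front and repeat. In this way we replace each $y_i$ in turn by its conjugate under $g^{n+1-i}$. The second move, starting from $b_n$, replaces each $b_i$ by its conjugate under $g^{-i}$. The result $x'$ is a product of commutators with disjoint supports, so it is a single commutator. Finally, $\ell g=hx'gh^{-1}$ for some $h$, and so $\ell=(hx'h^{-1})[h,g]$.
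\end{proof}

Let $F$ be a closed surface of genus two. Lemma \ref{lem:genus} gives a homomorphism $\rho_F:\pi_1F\to L(U)$ whose class in $H_2$ is $\pm\ell$. Together, $j\rho_F$ and $\Theta$ define a flat $S^3$-bundle over $F\times P$. Over the $i$th boundary component it has a section, given by the attracting fixed point of $\varphi_i$.

\begin{lemma}\label{lem:euler}
Relative to these sections, the Euler number is $\pm1$.
\end{lemma}

\begin{proof}
Let $\mathcal Z$ be the topological group of homeomorphisms of $S^3$ that commute with $\Theta$ and fix the limit set pointwise. A loop in $\mathcal Z$ defines a bundle over $S^2\times P$ with boundary sections. The relative Euler number is a homomorphism $e:\pi_1\mathcal Z\to\Z$, and we must compute $e(j\ell)$.

For the rotation loop $R=(R_{2\pi t})$, the bundle is the unit sphere bundle of the sum of $TP$ and the Hopf line bundle. The sections are tangent to $\de P$. So $e(R)=\pm\chi(P)=\pm1$.

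Let $\sigma=\sigma_1$, which normalizes $\mathcal Z$. The loop $(j\ell)\cdot\sigma(j\ell)\sigma^{-1}$ equals $R_{4\pi t}$ except in the doubled collars of the spheres $S_i$ and their translates. In each of these, $\nu$ is followed by its reverse. Cancelling them equivariantly gives
\[
e(j\ell)+e\big(\sigma(j\ell)\sigma^{-1}\big)=2e(R).
\]

It remains to see that the two terms are equal. Conjugation by $\sigma$ reverses the orientations of both $P$ and the fiber, and it exchanges the attracting and repelling sections. These two choices of section give the same relative Euler number. Indeed, over a closed oriented $3$-manifold the difference of two sections is homologous to $d$ times the fiber, where $\pm d$ is their intersection number, and our sections are disjoint.
\end{proof}

The set $U_1=U\cup B_1$ is the shell between $S_2$ and $S_3$. The translates of $U_1$ and $\sigma_2U_1$ under the powers of $\varphi_1$ are disjoint. Let $G_1\subset\Lip(S^3)_0$ be the image of $L(U_1)\times L(\sigma_2U_1)$ under $\varphi_1$-periodic extension. Its elements commute with $\varphi_1$ and fix both fixed points of $\varphi_1$. By Proposition \ref{prop:perfect}, each finite subset of $G_1$ lies in a finitely generated perfect subgroup. Define $U_2,U_3,G_2,G_3$ by cyclic permutation.

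\begin{lemma}\label{lem:null}
For each $i$, the homomorphism $j\rho_F$ takes values in $G_i$ and represents zero in $H_2(G_i^\delta)$.
\end{lemma}

\begin{proof}
Take $i=1$. Apart from $U$ itself, the $\Theta$-translates of $U$ in $U_1\cup\sigma_2U_1$ lie in $B_1\cup\sigma_2B_1$. So $j:L(U)\to G_1$ is a product of two commuting homomorphisms. One is the inclusion $L(U)\to L(U_1)$. The other takes values in $L(\operatorname{int}B_1)\times L(\operatorname{int}\sigma_2B_1)$. Since $L(U)$ is perfect, the K\"unneth formula shows that $j$ induces on $H_2$ the sum of the two induced maps. The second is zero by (A). The first kills $\ell$, because $\Diff(S^2\times I\text{ rel }\de)\simeq\Omega\SO(3)$ \cite{Hat83} and $\pi_2\SO(3)=0$.
\end{proof}

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
\emph{Step 1: reduction to a $2$-complex.}
For each finitely generated perfect subgroup $Q$ of the kernel, choose a map $A(Q)\to Y$ inducing $\pi_1A(Q)\to Q$, and attach the cone on $A(Q)$ along it. The inclusion of $Y$ in the resulting space is acyclic and has the given kernel. An acyclic map is determined by its kernel \cite{HH79}, so we may take this space as $Y^+$.

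The image of $V$ meets finitely many cones. Smooth the height coordinate and make the map transverse to the slices $A(Q)\times\{\frac12\}$. The preimage of the upper halves of the cones is a compact codimension zero submanifold in the interior of $V$. The rest of $V$ maps to a neighborhood that deformation retracts to $Y$. Each component $N$ of the preimage comes with a map $f:\de N\to A$, where $A=A(Q)$ for some $Q$. It suffices to prove:
\begin{itemize}
\item[$(*)$] $f$ extends to a map $N^*\to A$, for some ssc to $N^*$ from $N$, or from $N\#k(S^2\times S^2)$ if $p=4$.
\end{itemize}
Indeed, the maps on the boundary of this ssc extend over it, because the upper half of the cone is contractible. Over the rest of $V$ we use the product cobordism.

\smallskip
\emph{Step 2: a first cobordism.}
Put $K=N\times A$. The projection $K\to N$ is an isomorphism on homology. So it is an isomorphism on the bordism groups of manifolds whose stable normal bundle is pulled back from that of $N$. The identity of $N$, with the lift given by $f$ on $\de N$, therefore represents zero in the relative group. We obtain a cobordism $(W;N,N')$ rel boundary, a retraction $r:W\to N$ covered by a map of stable normal bundles, and an extension $f':N'\to A$ of $f$. If $p=3$, Lemma \ref{lem:three} now gives $(*)$.

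Assume $p\geq4$. Put $m=\lfloor p/2\rfloor$, $\pi=\pi_1N$, $\Lambda=\Z[\pi]$ and $\Gamma=\pi\times\pi_1A$. Homology has coefficients in $\Lambda$. The pairs $(N,W)$, $(N,N')$ and $(K,N')$ refer to mapping cylinders.

Do surgery below the middle dimension \cite[Theorem 1.2]{Wal99}, first on $N'$ and then on the interior of $W$. This makes $(r,f'):N'\to K$ an $m$-connected map, and $r:W\to N$ a $\lfloor(p+1)/2\rfloor$-connected map. In particular $\pi_1N'=\Gamma$ and $\pi_1W=\pi$. We have $H_*(K)=H_*(N)$, and $\Z[\Gamma]\to\Lambda$ is onto. So the Hurewicz theorem gives
\begin{equation}\label{eq:hur}
H_i(N,N')=0\ \text{ for } i\leq m,\qquad \pi_{m+1}(K,N')\to H_{m+1}(N,N')\ \text{ is onto.}
\end{equation}

We will use the following standard fact \cite[Lemma 2.3]{Wal99}. Suppose that a finite based complex has no homology below degree $i$, and no cohomology above degree $i$ for any coefficients. Then its $i$th homology is finitely generated and stably free. After adding a free summand, it has a \emph{preferred basis}, one for which the Whitehead torsion vanishes.

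\smallskip
\emph{Step 3: $p=2m+1\geq5$.}
By \eqref{eq:hur} and the connectivity of $r$, the groups $H_i(W,N')$ and $H_i(W,N)$ vanish for $i\leq m$. By duality the fact above applies to $(W,N')$ in degree $m+1$. After connected sums of $W$ with copies of $S^{m+1}\times S^{m+1}$, the module $H_{m+1}(W,N')$ has a preferred basis.

Every element of this module is represented by a disc $(D^{m+1},S^m)\to(W,N')$ whose boundary is null-homotopic in $A$. To see this, use the exact sequence
\[
H_{m+2}(N,W)\to H_{m+1}(W,N')\to H_{m+1}(N,N').
\]
By \eqref{eq:hur}, the image of the element on the right comes from $\pi_{m+1}(K,N')$. Map this homotopy class to $\pi_{m+1}(N,N')$ and lift it to $\pi_{m+1}(W,N')$, which is possible since $\pi_{m+1}(N,W)=0$. The remaining error comes from $H_{m+2}(N,W)=\pi_{m+2}(N,W)$. So it is represented by a sphere in $W$, which we add to the disc.

Represent the preferred basis by such discs, in general position. Remove their double points by piping them to $N'$, as in the proof of the $\pi$-$\pi$ theorem \cite[Chapter 4]{Wal99}. This requires only that $m+1\geq3$ and that $\pi_1N'\to\pi_1W$ is onto. It changes the boundary spheres by homotopies.

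Delete neighborhoods of the discs. This gives a cobordism $(W^*;N,N^*)$ with $\pi_1W^*=\pi$. By excision, $(W^*,N^*)$ is acyclic over $\Lambda$ with zero torsion. By duality the same is true of $(W^*,N)$, so $W^*$ is an ssc. The manifold $N^*$ is obtained from $N'$ by surgery on spheres that are null-homotopic in $A$. Hence $f$ extends over $N^*$.

\smallskip
\emph{Step 4: the stable statement for $p=2m\geq4$.}
The module $H_m(W,N)\cong H_{m+1}(N,W)\cong\pi_{m+1}(N,W)$ is finitely generated, and its elements are represented by $m$-spheres in $W$ that are killed by $r$. Such spheres can be disjointly embedded, with trivial normal bundles. By \eqref{eq:hur}, $H_i(W,N')=0$ for $i<m$, and this module maps onto $H_m(W,N')$.

Join spheres representing generators to $N'$ by arcs. Delete a regular neighborhood of the union of $N'$, the arcs and the spheres. This changes $N'$ by connected sum with copies of $S^m\times S^m$, over which we extend $f'$ trivially. The maps $r$ and $(r,f')$ remain $m$-connected, and now $H_i(W,N')=0$ for $i\leq m$.

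By duality the fact from Step 2 applies to $(W,N)$ in degree $m$. After boundary connected sums with $S^m\times D^{m+1}$ along $N'$, the module $H_m(W,N)$ has a preferred basis. Represent it by $k$ disjoint framed spheres killed by $r$, and join them to $N$ by arcs. A regular neighborhood of the union of $N$, the arcs and the spheres is
\[
W_1=(N\times I)\,\natural\,k(S^m\times D^{m+1}).
\]
Its closed complement $W_2$ is a cobordism from $N_\#=N\#k(S^m\times S^m)$ to $N'$. We have $\pi_1W_2=\pi=\pi_1N_\#$. By excision, $(W_2,N_\#)$ is acyclic with zero torsion. So $W_2$ is an ssc, and this proves $(*)$ for $p=4$.

\smallskip
\emph{Step 5: removing the stabilization for $p=2m\geq6$.}
Let $s_1,\dots,s_k\subset N_\#$ be disjoint framed spheres parallel to the cores of $W_1$. The map $r|W_2$ is $m$-connected and $H_*(W_2,N')=0$. Hence
\[
\pi_{m+1}(N,W_2)=H_{m+1}(N,W_2)=H_{m+1}(N,N').
\]
By \eqref{eq:hur}, each $s_i$ is therefore homotopic in $W_2$ to a sphere $u_i$ in $N'$ that is null-homotopic in $A$.

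By the Smale--Hirsch theorem we may take the homotopies to be proper immersions of $S^m\times I$ that start at the embeddings $s_i$. Their normal bundles are trivial, so the $u_i$ are framed immersions. In general position, the double arcs of these annuli end only on $N'$. They pair off the double points of the $u_i$, with opposite signs and equal elements of $\pi_1W_2=\pi$ (compare \cite[Lemma 5.7]{Wal99}). So the intersection numbers $\lambda(u_i,u_l)$ and self-intersection numbers $\mu(u_i)$, which are defined over $\Z[\Gamma]$, vanish over $\Lambda$.

The kernel of $\Z[\Gamma]\to\Lambda$ is generated as a left ideal by the elements $x_a-1$. So there are $\alpha_{ila}\in\Z[\Gamma]$, zero for $i>l$, such that
\[
\lambda(u_i,u_l)=-\sum_a\alpha_{ila}(x_a-1)\quad(i<l),\qquad\mu(u_i)=-\sum_a\alpha_{iia}(x_a-1).
\]
Our conventions are $\lambda(\alpha u,\beta v)=\alpha\lambda(u,v)\bar\beta$ and $\mu(u+v)=\mu(u)+\mu(v)+\lambda(u,v)$.

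For each pair $(i,a)$, add a boundary summand $S^m\times D^{m+1}$ to $W$ along $N'$. It contributes spheres $e_{ia},f_{ia}\subset N'$ with $\lambda(e_{ia},f_{ia})=1$, where $f_{ia}$ bounds in $W$. Both map to a point in $A$. Form the framed immersed spheres
\[
u_i'=u_i+\sum_{l,a}\alpha_{ila}e_{la}+\sum_a(x_a^{-1}-1)f_{ia},\qquad e'_{ia}=\sum_bd_{ab}\,e_{ib}.
\]
By the choice of $\alpha$, all $\lambda(u_i',u_l')$ and $\mu(u_i')$ vanish. The same is clear for the $e'_{ia}$ among themselves. Finally, by \eqref{eq:fox},
\[
\lambda(e'_{ia},u'_l)=\delta_{il}\sum_bd_{ab}(x_b-1)=0.
\]
Since $m\geq3$, the Whitney trick makes all these spheres disjointly embedded, with trivial normal bundles. They are null-homotopic in $A$.

In $H_m(W,N)$ we have $e'_{ia}=e_{ia}$, and $u_i'$ differs from $s_i$ by a combination of the $e_{la}$. So these spheres form a preferred basis. Attaching $(m+1)$-handles along them turns $W$ into an ssc from $N$, and $f$ extends over its other end.
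\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (MT), the map $BG^\delta\to BG$ is acyclic. Its kernel on $\pi_1$ is $G_0$, which is generated by finitely generated perfect subgroups by Proposition \ref{prop:perfect}. Apply Theorem \ref{thm:lift}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Take any solution, with holonomy group $M=\rho(\pi_1V^*)$. The finitely generated groups $M$ and $\langle T\rangle$ have the same image in $\pi_0G$. So there is a finite subset of $G_0$ whose union with either group generates a group containing the other. By Proposition \ref{prop:perfect}, this subset lies in a perfect group $Q$ generated by a finite set $T'\subset\Nb$.

Let $\Sigma\to A(Q)\to BG^\delta$ be given by Lemma \ref{lem:model}(b). The composite to $BG$ is null-homotopic, because $A(Q)$ is acyclic and $BG_0$ is simply connected. It therefore extends over the contractible manifold bounded by $\Sigma$. So $V^*\#\Sigma$ gives another solution, and its holonomy group is $\langle M,Q\rangle=\langle T\cup T'\rangle$.

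Choose elements of $\pi_1(V^*\#\Sigma)$ that map to the members of $T\cup T'$. Multiply each member of a finite generating set by a word in these elements, so that its holonomy becomes trivial. The two families together form the required set $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inst}]
By \cite{Hat83}, $\Homeo(S^3)\simeq\operatorname{O}(4)$. So oriented $S^3$-bundles over a homology $4$-sphere are pulled back from $S^4$. They are classified by their characteristic numbers $(e,p_1)$, which are subject only to $p_1\equiv2e\pmod4$. The pairs with $e=\pm1$ generate all the others under connected sum and reversal of orientation. So for (a) it is enough to realize, for one choice of sign, every pair with $e=\pm1$.

\smallskip
\emph{Closing up the model.}
Let $a_1,b_1,a_2,b_2$ be standard curves on $F$. Consider the three handlebodies bounded by $F$ whose meridians are
\[
\{b_1,b_2\},\qquad\{a_1,a_2\},\qquad\{b_1,a_2\}.
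\]
By Lemmas \ref{lem:null} and \ref{lem:three}, there is an ssc from the $i$th handlebody to a manifold $M_i$ over which $j\rho_F$ extends, with holonomy in $G_i$. The map $H_1(F)\to H_1(M_i)$ is onto, and its kernel is spanned by the same meridians.

The holonomy of $M_i$ lies in a finitely generated perfect group $Q\subset G_i$. Replace $M_i$ by its connected sum with the homology sphere of Lemma \ref{lem:model}(b) for $Q$. Then every class in $H_1(M_i)$ is represented by a knot with trivial holonomy.

Put
\[
M=(F\times P)\cup\bigcup_{i=1}^3(M_i\times S^1),
\]
and give the $i$th circle $t_i$ the holonomy $\varphi_i$. This defines a flat bundle over the closed manifold $M$. The attracting sections extend over $M_i\times S^1$, so $e=\pm1$ by Lemma \ref{lem:euler}. Also $\chi(M)=\chi(F)\chi(P)=2$.

\smallskip
\emph{Adjusting $p_1$.}
Write $S^3=(S^2\times\R)\cup\{\pm\infty\}$ so that $\varphi_3$ is the unit translation and $U_3=S^2\times(0,\frac12)$. A generator of $\pi_3\SO(3)=\pi_2\Omega\SO(3)$ gives a family of diffeomorphisms of $U_3$,
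\[
(x,s)\mapsto(\gamma(u,s)x,s),\qquad u\in S^2.
\]
This family is the clutching function of an $L(U_3)$-bundle over $S^3$. By Theorem \ref{thm:main} the bundle becomes flat over a homology $3$-sphere $\Sigma$. Extend its holonomy $\varphi_3$-periodically, and give $S^1$ the holonomy $\varphi_3$. We get a flat $S^3$-bundle over $\Sigma\times S^1$, cobordant to the corresponding bundle over $S^3\times S^1$.

Trivialize the latter bundle along $S^1$ by the translation flow, and extend $\gamma$ periodically in $s$. The clutching function on $S^2\times S^1$ then sends $(u,\tau)$ to the map $(x,s)\mapsto(\gamma(u,s+\tau)x,s)$. Scaling $s$ to zero inside $\gamma$ deforms this to $\gamma(u,\tau)\in\SO(3)$. So this bundle has $e=0$ and $p_1=\pm4$. By taking connected sums of $M_3$ with copies of $\pm\Sigma$, we can change $p_1$ by any multiple of $4$ without changing $e$.

\smallskip
\emph{Killing the homology.}
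We use torus surgeries in the manner of \cite{FPS07}, with a homology solid torus in place of a standard one. Choose knots $k_1\subset M_1$ and $k_2\subset M_2$ with trivial holonomy, in the classes $a_1$ and $b_2$. Let $\mu_i$ be their meridians, and let $M^\circ$ be the exterior in $M$ of the two tori $k_i\times S^1$. The group $H_1(M^\circ)$ is generated by $H_1(F)$, $\mu_1$, $\mu_2$, $t_1$ and $t_2$. The three fillings impose the relations
\[
b_1=\pm\mu_1,\ \ b_2=0;\qquad a_2=\pm\mu_2,\ \ a_1=0;\qquad b_1=a_2=0.
\]
So $H_1(M^\circ)$ is generated by $t_1$ and $t_2$.

The boundary component $k_i\times\mu_i\times t_i$ of $M^\circ$ has holonomies $(1,1,\varphi_i)$. By Proposition \ref{prop:perfect}, $\varphi_i$ lies in a finitely generated perfect subgroup of $\Lip(S^3)_0$. Lemma \ref{lem:model}(a) then gives a homology solid torus $C_i$ with boundary $t_i\times\mu_i$, over which the holonomy extends and in which $t_i$ is null-homologous. Fill the two boundary components with $k_i\times C_i$, and call the result $H$.

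Then $H_1(H)=0$ and $\chi(H)=\chi(M)=2$, so $H$ is a homology sphere. The characteristic numbers over $H$ and over $M$ differ by those of two bundles over manifolds of the form $S^1\times(\text{closed $3$-manifold})$. These bundles are pulled back from the second factor, so their characteristic numbers vanish. This proves (a).

For (b), take a connected sum with one more homology sphere, as in the proof of Theorem \ref{thm:small} with $T=\emptyset$. This does not change $e$ or $p_1$.
\end{proof}

\begin{thebibliography}{Thu74b}

\bibitem[AF01]{AF01} K. Abe and K. Fukui, \emph{On the structure of the group of Lipschitz homeomorphisms and its subgroups}, J. Math. Soc. Japan \textbf{53} (2001), 501--511.

\bibitem[BIP08]{BIP08} D. Burago, S. Ivanov and L. Polterovich, \emph{Conjugation-invariant norms on groups of geometric origin}, Adv. Stud. Pure Math. \textbf{52} (2008), 221--250.

\bibitem[CF06]{CF06} D. Calegari and M. Freedman, \emph{Distortion in transformation groups}, Geom. Topol. \textbf{10} (2006), 267--293.

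\bibitem[CS74]{CS74} S. Cappell and J. Shaneson, \emph{The codimension two placement problem and homology equivalent manifolds}, Ann. of Math. \textbf{99} (1974), 277--348.

\bibitem[EK71]{EK71} R. Edwards and R. Kirby, \emph{Deformations of spaces of imbeddings}, Ann. of Math. \textbf{93} (1971), 63--88.

\bibitem[Eps70]{Eps70} D. B. A. Epstein, \emph{The simplicity of certain groups of homeomorphisms}, Compositio Math. \textbf{22} (1970), 165--173.

\bibitem[FPS07]{FPS07} R. Fintushel, B. D. Park and R. Stern, \emph{Reverse engineering small $4$-manifolds}, Algebr. Geom. Topol. \textbf{7} (2007), 2103--2116.

\bibitem[Fre20]{Fre20} M. Freedman, \emph{Controlled Mather--Thurston theorems}, arXiv:2006.00374.

\bibitem[Hat83]{Hat83} A. Hatcher, \emph{A proof of the Smale conjecture, $\Diff(S^3)\simeq\operatorname{O}(4)$}, Ann. of Math. \textbf{117} (1983), 553--607.

\bibitem[HH79]{HH79} J.-C. Hausmann and D. Husemoller, \emph{Acyclic maps}, Enseign. Math. \textbf{25} (1979), 53--75.

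\bibitem[HV78]{HV78} J.-C. Hausmann and P. Vogel, \emph{The plus construction and lifting maps from high dimensional manifolds}, Proc. Sympos. Pure Math. \textbf{32}, Part 1 (1978), 67--76.

\bibitem[Ker69]{Ker69} M. Kervaire, \emph{Smooth homology spheres and their fundamental groups}, Trans. Amer. Math. Soc. \textbf{144} (1969), 67--72.

\bibitem[Lic03]{Lic03} W. B. R. Lickorish, \emph{Knotted contractible $4$-manifolds in $S^4$}, Bull. London Math. Soc. \textbf{35} (2003).

\bibitem[L\"uc02]{Luc02} W. L\"uck, \emph{$L^2$-Invariants: Theory and Applications to Geometry and $K$-Theory}, Springer, 2002.

\bibitem[Man20]{Man20} K. Mann, \emph{Unboundedness of some higher Euler classes}, Algebr. Geom. Topol. \textbf{20} (2020); arXiv:1709.03359.

\bibitem[Mat71]{Mat71} J. Mather, \emph{The vanishing of the homology of certain groups of homeomorphisms}, Topology \textbf{10} (1971), 297--298.

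\bibitem[Mat75]{Mat75} J. Mather, \emph{Commutators of diffeomorphisms I, II}, Comment. Math. Helv. \textbf{49} (1974), 512--528; \textbf{50} (1975), 33--40.

\bibitem[McD80]{McD80} D. McDuff, \emph{The homology of some groups of diffeomorphisms}, Comment. Math. Helv. \textbf{55} (1980), 97--129.

\bibitem[Mei21]{Mei21} G. Meigniez, \emph{Quasi-complementary foliations and the Mather--Thurston theorem}, Geom. Topol. \textbf{25} (2021); arXiv:1808.02377.

\bibitem[Mil58]{Mil58} J. Milnor, \emph{On the existence of a connection with curvature zero}, Comment. Math. Helv. \textbf{32} (1958), 215--223.

\bibitem[MN23]{MN23} N. Monod and S. Nariman, \emph{Bounded and unbounded cohomology of homeomorphism and diffeomorphism groups}, Invent. Math. \textbf{232} (2023); arXiv:2111.04365.

\bibitem[Thu74a]{Thu74a} W. Thurston, \emph{Foliations and groups of diffeomorphisms}, Bull. Amer. Math. Soc. \textbf{80} (1974), 304--307.

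\bibitem[Thu74b]{Thu74b} W. Thurston, \emph{A generalization of the Reeb stability theorem}, Topology \textbf{13} (1974), 347--352.

\bibitem[Tsu85]{Tsu85} T. Tsuboi, \emph{On the homology of classifying spaces for foliated products}, Adv. Stud. Pure Math. \textbf{5} (1985), 37--120.

\bibitem[Tsu89]{Tsu89} T. Tsuboi, \emph{On the foliated products of class $C^1$}, Ann. of Math. \textbf{130} (1989), 227--271.

\bibitem[Wal99]{Wal99} C. T. C. Wall, \emph{Surgery on Compact Manifolds}, 2nd ed., Amer. Math. Soc., 1999.

\bibitem[Woo71]{Woo71} J. Wood, \emph{Bundles with totally disconnected structure group}, Comment. Math. Helv. \textbf{46} (1971), 257--273.

\end{thebibliography}

\end{document}
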